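# Edge Multiway Cut Has a Full Dichotomy for $H$-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complexity of unweighted Edge Multiway Cut is known for graphs that exclude a fixed graph $H$ as a minor, a topological minor or a subgraph. In each case the polynomial-time solvable classes have bounded treewidth. We give the full classification for induced subgraphs. The problem is polynomial-time solvable for $H$-free graphs if $H$ is an induced subgraph of $P_4+3P_1$, of $P_3+4P_1$, or of $P_2+sP_1$ for some $s$. For every other $H$ it is NP-complete, even with three terminals. In particular, Edge Multiway Cut, with any number of terminals, can be solved exactly in polynomial time on graphs of bounded independence number, where Node Multiway Cut and Max-Cut are NP-complete. The degree of the polynomial must depend on the independence number unless FPT = W[1]. We also obtain a full dichotomy for the Potts labelling problem on $H$-free graphs.

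## 1 Introduction

We study the unweighted edge version of Multiway Cut, the standard generalization of minimum cut to more than two terminals. All graphs are finite and simple. Let $G=(V,E)$ be a graph with a set $T\subseteq V$ of *terminals*. An *edge multiway cut* is a set of edges that meets every path between two distinct terminals.

> **Edge Multiway Cut**
> **Input:** A graph $G$, a terminal set $T$ and an integer $k$.
> **Question:** Is there an edge multiway cut with at most $k$ edges?

Dahlhaus et al. [5] proved that this problem is NP-complete already for $|T|=3$.

We also need a labelling problem. Suppose that each vertex $v$ has an integer *profit* $b(v,i)$ for each *label* $i\in[q]=\{1,\dots,q\}$. Under a *labelling* $f:V\to[q]$, an edge is *monochromatic* if its ends have the same label, and *cut* otherwise. The *value* of $f$ is $\sum_v b(v,f(v))$ plus the number of monochromatic edges. A labelling of maximum value is *optimal*.

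> **$q$-Potts**
> **Input:** A graph $G$, profits $b:V\times[q]\to\mathbb Z$ and an integer $k$.
> **Question:** Is there a labelling of value at least $k$?

This is energy minimization in the Potts model [4], or uniform metric labelling [15], with unit edge weights. For $q\le2$ it reduces to minimum cut [11].

The size of a minimum edge multiway cut is the least number of cut edges under a map $V\to T$ that fixes every terminal. We therefore have the following connection.

$(*)$ *The size of a minimum edge multiway cut equals $|E|$ minus the optimal value for the graph $G-T$ with label set $T$, where $b(v,t)=1$ if $vt\in E$ and $b(v,t)=0$ otherwise.*

**Our Focus.** We write $H\subseteq_i G$ if $G$ has an induced subgraph isomorphic to $H$. Otherwise $G$ is *$H$-free*. The path on $r$ vertices is $P_r$, disjoint union is denoted by $+$, and $sH$ is the union of $s$ disjoint copies of $H$. The *independence number* $\alpha(G)$ is the size of a largest independent set. We ask:

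*For which graphs $H$ is Edge Multiway Cut polynomial-time solvable on $H$-free graphs?*

**Motivation.** First, Johnson et al. [13] proved NP-completeness for planar subcubic graphs. With known meta-classifications (see [12]), this settled the complexity for forbidden topological minors and for finitely many forbidden subgraphs. The case of minors was already known. These classifications need only one algorithm, the one for bounded treewidth, and they give no algorithm for dense graphs.

Second, the recent frameworks for induced subgraphs of Dallard, Paulusma and van Leeuwen [6] require a problem to be NP-complete for graphs of bounded independence number. Many problems are. Max-Cut is NP-complete for $\alpha\le2$ [3], and Node Multiway Cut, in which non-terminal vertices are deleted instead of edges, is NP-complete for $\alpha\le3$ [18]. To our knowledge, the status of Edge Multiway Cut was unknown. Work on its dense instances has produced approximation schemes [1, 14].

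Third, Pandey and van Leeuwen [17] point out how little is known about Multiway Cut on hereditary classes. The results that they list for chordal graphs, interval graphs and related classes all concern the node version.

### 1.1 Our Results

Our main result answers the question for every $H$.

**Theorem 1.** *Edge Multiway Cut for $H$-free graphs is polynomial-time solvable if $H\subseteq_i P_4+3P_1$, or $H\subseteq_i P_3+4P_1$, or $H\subseteq_i P_2+sP_1$ for some $s$. Otherwise it is NP-complete, even with three terminals.*

The main ingredient is the following algorithm. Throughout, $n$ is the number of vertices, all algorithms are deterministic, and running times omit a factor polynomial in the bit length of the profits.

**Theorem 2.** *For $q,s\ge2$, an optimal labelling for $q$-Potts on a $(P_2+sP_1)$-free graph can be found in time $n^{\mathrm{poly}(q,s)}$.*

It leads to a dichotomy for the labelling problem.

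**Theorem 3.** *Let $q\ge3$. Then $q$-Potts for $H$-free graphs is polynomial-time solvable if $H\subseteq_i P_4$, or $H\subseteq_i P_3+P_1$, or $H\subseteq_i P_2+sP_1$ for some $s$. Otherwise it is NP-complete.*

Our last result describes the dependence on the independence number.

**Theorem 4.** *Edge Multiway Cut can be solved in time $n^{\mathrm{poly}(s)}$ on graphs with $\alpha\le s$. It is W[1]-hard with parameter $s$, even with three terminals.*

Sections 2 and 3 contain the proofs of Theorems 2 and 3. We deduce Theorem 1 in Section 4 and prove Theorem 4 in Section 5.

The algorithm of Theorem 2 estimates, for each vertex, how many neighbours receive each label in an optimal labelling. This approach comes from the approximation schemes of Arora, Karger and Karpinski [1] and of Frieze and Kannan [8]. From Karpinski and Schudy [14] we take the ideas of correcting estimates greedily and of fixing the vertices whose best label is clear. Bilu et al. [2] solved dense instances of Max-Cut exactly under the assumption that every vertex has a clear best side.

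We make no such assumption. Instead we prove that, for every $m\ge1$, the vertices within $m$ of a tie consist of $q$ independent sets and $O(m)$ further vertices. For fixed $q$ and $s$, this lets us halve the error of all estimates by guessing a constant number of bits. After $O(\log n)$ rounds the error is constant, and we can finish exactly.

The two finite cases of Theorem 1 arise from those of Theorem 3 by adding three isolated vertices. On the hardness side, arbitrary profits for three labels can be simulated by three cliques. On the algorithmic side, an optimal cut that makes substantial use of three terminals yields three independent vertices whose neighbourhoods we can label by guessing.

### 1.2 Consequences

By Theorem 4, Edge Multiway Cut is solvable in quasi-polynomial time whenever the independence number is polylogarithmic. The theorem also places the problem outside the frameworks of [6] mentioned above, unless P = NP.

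The edge and node versions have identical classifications in [13]. On hereditary classes their complexities are incomparable, unless P = NP. For $\alpha\le3$, the edge version is polynomial-time solvable and the node version is NP-complete [18]. For split graphs, the edge version is NP-complete (Lemma 11) and the node version is polynomial-time solvable [9].

## 2 The Proof of Theorem 2

We begin with a form of the weak regularity lemma of Frieze and Kannan [8]. We include a proof in order to have a deterministic version with the bounds we need. Vector norms are Euclidean.

**Lemma 5.** *Let $A$ be an $r\times r$ matrix with entries in $\{0,1\}$, and let $1/\delta$ be a positive integer. In time $2^{\mathrm{poly}(1/\delta)}r^{O(1)}$ one can list $2^{\mathrm{poly}(1/\delta)}$ rational vectors such that, for every $x\in\{0,1\}^r$, some listed vector $y$ satisfies $\|Ax-y\|\le\delta r^{3/2}$.*

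**Proof.** Put $\gamma=(\delta/2)^4$ and start with $B=A$. While $B$ has a column $c$ with $\|B^{\mathsf T}c\|^2>\gamma r^3$, record $c$ and project all columns of $B$ onto the orthogonal complement of $c$. This is Gram–Schmidt orthogonalization, so all numbers have polynomial bit length.

Every column always has norm at most $\sqrt r$. Each step therefore lowers the squared Frobenius norm $\|B\|_F^2\le r^2$ by $\|B^{\mathsf T}c\|^2/\|c\|^2>\gamma r^2$. Hence we record pairwise orthogonal vectors $c_1,\dots,c_\ell$ with $\ell<1/\gamma$. As $\|B^{\mathsf T}c\|^2\le r^2\|c\|^2$, each satisfies $\|c_j\|^2>\gamma r$.

At the end $\|B^{\mathsf T}B\|_F^2\le\gamma r^4$, so $B$ has operator norm at most $\delta r/2$. Thus $\|Bx\|\le\delta r^{3/2}/2$ for $x\in\{0,1\}^r$. The vector $Ax-Bx=\sum_j\lambda_jc_j$ is an orthogonal projection of $Ax$, so $|\lambda_j|\le\|Ax\|/\|c_j\|\le r/\sqrt\gamma$.

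Rounding each $\lambda_j$ towards zero to a multiple of $\gamma\delta r/2$ moves this vector by at most $\delta r^{3/2}/2$. We list all combinations with such rounded coefficients. There are at most $(1+4\delta^{-1}\gamma^{-3/2})^{1/\gamma}$ of them. ∎

**Theorem 2 (Restated).** *For $q,s\ge2$, an optimal labelling for $q$-Potts on a $(P_2+sP_1)$-free graph can be found in time $n^{\mathrm{poly}(q,s)}$.*

**Proof.** Let $G=(V,E)$ be $(P_2+sP_1)$-free. For an independent set $I$, let $I^*\supseteq I$ be the set of vertices with no neighbour in $I$.

**Claim 6.** *Let $I$ be independent. (a) Every vertex outside $I^*$ has fewer than $s$ non-neighbours in $I$. (b) If $|I|\ge s$, then $I^*$ is independent.*

*Proof.* If either statement fails, then some edge together with $s$ vertices of $I$ induces $P_2+sP_1$. ◁

For the analysis, fix an optimal labelling $f$. Let $d_i(v,X)$ be the number of neighbours of $v$ in $X$ that have label $i$ under $f$. Define
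$$h(v,i)=b(v,i)+d_i(v,V),\qquad \mu(v)=h(v,f(v))-\max_{j\ne f(v)}h(v,j).$$
As $f$ is optimal, $f(v)$ maximizes $h(v,\cdot)$, so $\mu(v)\ge0$. Let $L_m=\{v:\mu(v)\le m\}$.

**Claim 7.** *For every real $m\ge1$ there is a set $W_m\subseteq L_m$ with $|W_m|\le20qsm$ such that $L_m\setminus W_m$ contains no monochromatic edge. In particular, $L_m\setminus W_m$ is a union of $q$ independent sets.*

*Proof.* Fix a label $i$, let $S=L_m\cap f^{-1}(i)$, and let $e(S)$ be the number of edges of $G[S]$. It suffices to find a vertex cover of $G[S]$ of size at most $20sm$. So we may assume that $|S|>20sm$.

Simultaneously give each $v\in S$ a label $j\ne i$ that maximizes $h(v,j)$. The sum $\sum_{v\in S}\mu(v)$ accounts exactly for the loss in profits and on edges leaving $S$. It charges every edge inside $S$ twice, although such an edge is lost at most once. The value therefore changes by at least $e(S)-\sum_{v\in S}\mu(v)$. By optimality,
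$$e(S)\le m|S|.\tag{1}$$

Let $D$ be the set of vertices of degree at most $4m$ in $G[S]$. By (1), $|D|\ge|S|/2>10sm$. Suppose that $D$ contains an edge. Deleting its ends and their neighbours leaves more than $(10s-8)m\ge6sm$ vertices of $D$. These include an independent set of size at least $6sm/(4m+1)\ge s$, which gives an induced $P_2+sP_1$. Hence $D$ is independent.

Extend $D$ to a maximal independent set $I$ of $G[S]$. By Claim 6(a), each vertex of $S\setminus I$ has at least $|I|-s\ge|I|/2\ge|S|/4$ neighbours in $I$. By (1), the vertex cover $S\setminus I$ has size at most $4m$. ◁

An *$m$-estimate* is a table $\hat h:V\times[q]\to\mathbb Q$ with $|\hat h(v,i)-h(v,i)|\le m$ for all $v$ and $i$. Given an $m$-estimate, call $v$ *settled* if some label $i$ satisfies $\hat h(v,i)>\hat h(v,j)+2m$ for all $j\ne i$. In that case $f(v)=i$. Every vertex with $\mu(v)>4m$ is settled. So, if $U$ is the set of unsettled vertices, then
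$$f\text{ is known on }V\setminus U,\quad\text{and}\quad U\subseteq L_{4m}.\tag{2}$$

We use the constants
$$C=80qs,\quad \varepsilon=\frac1{250qs},\quad K=q+\frac{2C}{\varepsilon},\quad m_0=\frac{sK}{\varepsilon},\quad \delta=\frac{\varepsilon^2}{8qC^2}.$$
Note that $|W_{4m}|\le Cm$. If $m\ge m_0$, then $\varepsilon m\ge sK\ge2qs$. To *guess* an object means to try all possibilities for it.

**Claim 8.** *Given $m\ge m_0$ and a table $\hat h$, one can compute at most $2^{\mathrm{poly}(q,s)}$ tables in time $2^{\mathrm{poly}(q,s)}n^{O(s)}$ such that, if $\hat h$ is an $m$-estimate, one of them is an $(m/2)$-estimate.*

*Proof.* We analyse the procedure under the assumption that $\hat h$ is an $m$-estimate. By (2), we can compute $p(v,i)=b(v,i)+d_i(v,V\setminus U)$ exactly.

*Step 1: removing large independent sets.* Start with $R=U$. While $\alpha(G[R])>\varepsilon m$, remove from $R$ a maximal independent set of $G[R]$ of size greater than $\varepsilon m$. By Claim 6(b), such a set equals $R\cap J^*$ for any set $J$ of $s$ of its vertices, so it can be found in time $n^{O(s)}$. Let $I_1,\dots,I_\ell$ be the removed sets, in order, and let $I$ be their union.

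By Claim 7, $U\setminus W_{4m}$ is a union of independent sets $J_1,\dots,J_q$. Suppose that $I_j$ contains $s$ vertices of $J_a$. By maximality and Claim 6(a), it then contains every vertex of $J_a$ not removed earlier. So this happens for at most $q$ indices $j$. Every other $I_j$ has at least $\varepsilon m-qs\ge\varepsilon m/2$ vertices in $W_{4m}$. It follows that
$$\ell\le K\qquad\text{and}\qquad |R|\le Cm+q\varepsilon m\le2Cm.$$
If we find that $\ell>K$, then $\hat h$ is not an $m$-estimate and we output nothing.

*Step 2: estimating the neighbours in $I$.* The *type* of a vertex $v\in V$ is the set $\{j:v\in I_j^*\}$. For $j<j'$, the maximality of $I_j$ gives an edge between $I_j$ and $I_{j'}$. Neither end of this edge belongs to, or has a neighbour in, the independent set $I_j^*\cap I_{j'}^*$. So this set has fewer than $s$ vertices. Hence at most $1+K+sK^2$ types occur.

By Claim 6(a), vertices $v,w$ of the same type satisfy $|d_i(v,I)-d_i(w,I)|\le sK\le\varepsilon m$. Choose one representative $w$ of each type. Since
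$$d_i(w,I)=h(w,i)-p(w,i)-d_i(w,R),$$
this number is within $3Cm$ of the known number $\hat h(w,i)-p(w,i)$. For each representative $w$ and label $i$, guess $d_i(w,I)$ up to error $\varepsilon m$ from $O(C/\varepsilon)$ possibilities. Using the guess for all vertices of that type, we obtain a table $g$ with
$$|g(v,i)-d_i(v,I)|\le2\varepsilon m\quad\text{for all }v\in V,\ i\in[q].\tag{3}$$

*Step 3: labelling most of $R$.* We skip this step if $R$ is empty. Let $A$ be the adjacency matrix of $G[R]$ and let $x_i$ be the indicator vector of $R\cap f^{-1}(i)$. Then $(Ax_i)(v)=d_i(v,R)$ for $v\in R$. For each $i$, guess a vector $y_i$ from the list of Lemma 5 with $\|Ax_i-y_i\|\le\delta|R|^{3/2}$. The number of $v\in R$ with $|y_i(v)-d_i(v,R)|>\varepsilon m$ is at most
$$\frac{\delta^2(2Cm)^3}{(\varepsilon m)^2}\le\frac{\varepsilon m}{q}.$$
So, apart from at most $\varepsilon m$ exceptions, each $v\in R$ has $p(v,i)+g(v,i)+y_i(v)$ within $3\varepsilon m$ of $h(v,i)$ for all $i$.

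For $v\in R$, let $f'(v)$ be a label that maximizes this sum. If $v$ is not an exception and $f'(v)\ne f(v)$, then $v\in L_{6\varepsilon m}$. Claim 7 and $\alpha(G[R])\le\varepsilon m$ give
$$|R\cap L_{6\varepsilon m}|\le120qs\varepsilon m+q\varepsilon m.$$
Hence $f'$ and $f$ differ on at most $122qs\varepsilon m$ vertices of $R$.

*Step 4: the new estimate.* For all $v\in V$ and $i\in[q]$, output the entry
$$p(v,i)+g(v,i)+|\{u\in R: uv\in E,\ f'(u)=i\}|.$$
By (3) and Step 3, its error for the correct guesses is at most $124qs\varepsilon m<m/2$. Steps 2 and 3 together have $2^{\mathrm{poly}(q,s)}$ possible guesses. ◁

**Claim 9.** *Given a table $\hat h$, one can compute a list of labellings in time $n^{\mathrm{poly}(q,s)}$ such that, if $\hat h$ is an $m_0$-estimate, one of them is optimal.*

*Proof.* Compute $U$ with $m=m_0$. Guess the set $U\cap W_{4m_0}$, which has at most $Cm_0$ vertices, together with its labels. Then $f$ is known outside $U'=U\setminus W_{4m_0}$. By (2) and Claim 7, no edge inside $U'$ is monochromatic under $f$. Hence the value of $f$ equals its value on $G-U'$ plus
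$$\sum_{v\in U'}\bigl(b(v,f(v))+d_{f(v)}(v,V\setminus U')\bigr).$$
Give each $v\in U'$ a label $i$ that maximizes $b(v,i)+d_i(v,V\setminus U')$. Edges inside $U'$ can only add to the value, so this labelling is at least as good as $f$. ◁

The table $b$ is an $n$-estimate. Starting from it with $m=n$, we apply Claim 8 to every current table and halve $m$, until $m\le m_0$. This takes at most $\lceil\log_2n\rceil$ rounds. It produces $n^{\mathrm{poly}(q,s)}$ tables, one of which is an $m_0$-estimate. We apply Claim 9 to each table and return the best labelling found. ∎

## 3 The Proof of Theorem 3

We first deal with the other two polynomial cases.

**Lemma 10.** *For $q\ge2$, an optimal labelling for $q$-Potts can be found in time $n^{\mathrm{poly}(q)}$ on $P_4$-free graphs and on $(P_3+P_1)$-free graphs.*

**Proof.** Starting from $Y=V$, recursively partition $Y$ into non-empty sets $Y_1,Y_2$ with either no edges or all edges between them. We stop when $G[Y]$ and its complement are both connected.

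If $G$ is $P_4$-free, each final set is a single vertex [19]. The complement of $P_3+P_1$ is the paw, and a connected paw-free graph is triangle-free or complete multipartite [16]. So if $G$ is $(P_3+P_1)$-free, each final set induces a graph with $\alpha\le2$ or a connected disjoint union of cliques. In all cases a final set induces a graph with $\alpha\le2$, and such a graph is $(P_2+2P_1)$-free.

Consider a set $Y$ of the decomposition and a vector $c\in\mathbb Z_{\ge0}^q$ with sum at most $n-|Y|$. We compute an optimal labelling $g(Y,c)$ of $G[Y]$ for the profits $b(v,i)+c_i$. For final sets we use Theorem 2. If there are no edges between $Y_1$ and $Y_2$, we combine $g(Y_1,c)$ and $g(Y_2,c)$.

Suppose that all edges between $Y_1$ and $Y_2$ are present. Guess the vector $c'$ of label counts on $Y_2$ in an optimal labelling for $(Y,c)$. Replacing that labelling on $Y_1$ by $g(Y_1,c+c')$ does not lower its value. Let $c''$ be the vector of label counts of $g(Y_1,c+c')$. Replacing the labelling on $Y_2$ by $g(Y_2,c+c'')$ does not lower the value either. So the best of these at most $(n+1)^q$ combinations is optimal.

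We return $g(V,0)$. ∎

The next lemma collects three standard reductions. The first is the subdivision argument used in [12, 13]. The *claw* is $K_{1,3}$. A graph is *split* if its vertex set is the union of a clique and an independent set. Split graphs are $2P_2$-free.

**Lemma 11.** *Edge Multiway Cut with three terminals is NP-complete for graphs of girth at least $g$ (for every fixed $g$), for claw-free graphs and for split graphs.*

**Proof.** We reduce from the problem with three terminals on a general graph $G=(V,E)$ [5]. Subdividing an edge does not change the optimum, which gives the first statement.

For the second, replace each vertex by a clique of size $|E|+2$. Replace each edge by one edge between the corresponding cliques, such that these edges form a matching. Choose one new terminal in the clique of each old terminal. Every neighbourhood is a clique plus at most one vertex, so the graph is claw-free. Splitting a clique cuts more than $|E|$ edges, so the optimum is unchanged.

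For the third, make $V$ a clique. For each original edge, add $n^2$ new vertices adjacent to exactly its two ends. The result is a split graph. If the old optimum is $k$, then the new optimum is at least $kn^2$ and less than $(k+1)n^2$. ∎

We can *forbid* a label at a vertex by setting its profit $n$ below that of a permitted label. No optimal labelling then uses it there.

**Lemma 12.** *$3$-Potts is NP-complete for graphs that are both $(P_4+P_1)$-free and $(P_3+2P_1)$-free, even if the profits are written in unary.*

**Proof.** Max-Cut is NP-complete [10]. It remains so for triangle-free graphs, because subdividing an edge twice raises the maximum cut by exactly $2$. Let $F$ be a triangle-free graph with $p\ge1$ vertices, and put $W=6p^2$.

We construct a graph $M$. For each $x\in V(F)$, take a clique $Q_x=Y_x\cup Y'_x$ with $|Y_x|=|Y'_x|=W$. There are no edges between different cliques $Q_x$. Add the set $Z=\{z_x,z'_x:x\in V(F)\}$. Make each vertex of $Z$ adjacent to all other vertices of $M$, with these exceptions:

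- $z_x$ has no neighbour in $Y_x$, and $z'_x$ has no neighbour in $Y'_x$;
- $z_x$ and $z_u$ are non-adjacent if $xu\in E(F)$.

As $F$ is triangle-free, the non-neighbours of any vertex of $Z$ form a clique. Every induced $P_3$ contains a vertex of $Z$, so $M$ is $(P_3+2P_1)$-free. The non-neighbours of a vertex of $Q_x$ are the other cliques $Q_u$ and one vertex of $Z$ that is adjacent to all their vertices. Thus the non-neighbours of any vertex induce a $P_4$-free graph, and $M$ is $(P_4+P_1)$-free.

The profits are as follows, where a dash marks a forbidden label.

| vertex | label 1 | label 2 | label 3 |
|---|---|---|---|
| $z_x$ | $W/2$ | $0$ | – |
| $z'_x$ | $0$ | $W/2$ | – |
| in $Y_x$ | $W/2-2p+1$ | – | $0$ |
| in $Y'_x$ | – | $W/2$ | $0$ |

Every optimal labelling is constant on each $Y_x$ and each $Y'_x$. Indeed, suppose that two vertices of such a set have different labels. We may give the first the label of the second, or the second the label of the first. The gains of these two changes sum to $2$, so one of them is an improvement.

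Consider a labelling that is constant on these sets and uses no forbidden label. Let $y_x,y'_x,a_x,a'_x\in\{0,1\}$ indicate, respectively, that $Y_x$ has label 1, that $Y'_x$ has label 2, that $z_x$ has label 1 and that $z'_x$ has label 2. Let $n_i$ be the number of vertices of $Z$ with label $i$, so $n_1+n_2=2p$. Let $e_Z$ be the number of monochromatic edges inside $Z$. Up to an additive constant, the value is $e_Z+\sum_x\varphi_x$, where (omitting subscripts)
$$\varphi_x=W^2(1-y)(1-y')+\tfrac{W^2}2(y+y')+Wy(n_1-a-2p+1)+Wy'(n_2-a')+\tfrac W2(a+a').$$
There are three cases:

- if $y=y'=0$, then $\varphi_x=W^2+\frac W2(a+a')$;
- if $y=y'=1$, then $\varphi_x=W^2+W-\frac W2(a+a')$;
- if $y\ne y'$, then $\varphi_x\le W^2/2+(2p+1)W\le W^2$.

Hence $\varphi_x=W^2+W$ if $a=a'=1-y=1-y'$, and otherwise $\varphi_x$ is smaller by at least $W/2$. Since $e_Z\le\binom{2p}2<W/2$, an optimal labelling satisfies these equalities for every $x$.

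The labellings that satisfy them correspond to arbitrary choices of $(a_x)_{x\in V(F)}$. In each of them $z_x$ and $z'_x$ have different labels, so $n_1=n_2=p$ and
$$e_Z=p(p-1)-|\{xu\in E(F):a_x=a_u\}|.$$
The optimal value is therefore a known constant plus the size of a maximum cut of $F$. ∎

**Proof of Theorem 3.** The polynomial cases follow from Theorem 2 and Lemma 10. Let $H$ be any other graph. Membership in NP is clear. By forbidding labels, it suffices to prove hardness for $q=3$.

If $H$ contains a cycle, an induced claw or an induced $2P_2$, we apply Lemma 11 and $(*)$. Otherwise $H$ is a disjoint union of paths, at most one of which has an edge. As $2P_2\subseteq_iP_5$, we have $H=P_r+sP_1$ with $r\le4$. By the choice of $H$, either $r=3$ and $s\ge2$, or $r=4$ and $s\ge1$. Lemma 12 covers both cases. ∎

## 4 The Proof of Theorem 1

In $(*)$ the number of labels is unbounded. The following lemma reduces it to a constant and also gains isolated vertices.

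**Lemma 13.** *Let $s\ge2$ and let $G$ be $(P_4+sP_1)$-free. A minimum edge multiway cut of $(G,T)$ can be found in time $n^{\mathrm{poly}(s)}$, given an oracle that returns optimal labellings for $j$-Potts, where $j<s$, on graphs $M$ with $M+jP_1\subseteq_iG$.*

**Proof.** We solve the labelling instance $(*)$ on $G'=G-T$, in which all profits are $0$ or $1$. Among its optimal labellings, let $f$ be one with the most monochromatic edges. Call a set $X\subseteq V(G')$ *closed* if no monochromatic edge of $G'$ leaves $X$.

**Claim 14.** *Let $X$ be a non-empty closed set and let $t\in T$. The number of cut edges inside $X$, plus the number of edges of $G'$ from $X$ to vertices outside $X$ with label $t$, is less than $|X|$.*

*Proof.* Give all of $X$ the label $t$. No monochromatic edge is lost, all the counted edges become monochromatic, and the total profit falls by at most $|X|$. If at least $|X|$ edges were counted, the new labelling would contradict the choice of $f$. ◁

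Put $D=2s+2$. We choose pairwise non-adjacent vertices $x_1,x_2,\dots$ of $G'$ with distinct labels, each incident with at most $D$ cut edges. Suppose that $x_1,\dots,x_j$ have been chosen, where $0\le j<s$. Let $R$ be the set of vertices whose labels are not among $f(x_1),\dots,f(x_j)$. If $|R|<2sD$, we stop.

Otherwise, apply Claim 14 to the closed set $R$. There are fewer than $|R|$ cut edges inside $R$, and fewer than $|R|$ edges from $R$ to each of the $j$ other label classes. On average, a vertex of $R$ is therefore incident with fewer than $j+2\le D/2$ cut edges. So more than $|R|/2\ge sD$ vertices of $R$ are incident with at most $D$ cut edges. At most $jD$ vertices of $R$ have a neighbour among $x_1,\dots,x_j$. Hence we can choose $x_{j+1}\in R$.

The process ends with $j=s$, or with $j<s$ and $|R|<2sD$. We guess:

- the independent set $\{x_1,\dots,x_j\}$ and its labels;
- the other ends of the cut edges at these vertices, and their labels;
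- if $j<s$, the set $R$ and its labels.

There are $n^{O(s^2)}$ guesses. Every remaining neighbour of $x_i$ in $G'$ has label $f(x_i)$, so we now know $f$ on all neighbours of $x_1,\dots,x_j$.

Let $M$ be the subgraph of $G'$ induced by the vertices whose labels are still unknown. Then $M+jP_1\subseteq_iG$. For $v\in V(M)$, add to $b(v,t)$ the number of neighbours of $v$ with known label $t$. It remains to find a labelling of $M$ that is at least as good as $f$ for these profits.

**Case 1: $j<s$.** On $M$, the labelling $f$ uses only $f(x_1),\dots,f(x_j)$. If $M$ is non-empty, one call to the oracle suffices.

**Case 2: $j=s$.** Now $M$ is $P_4$-free. Let $\Lambda$ be the set of labels of the known vertices, so $|\Lambda|\le s(D+1)$. We show that $f$ uses at most one label outside $\Lambda$ on each connected component $Q$ of $M$.

We may assume that $Q$ has at least two vertices. Then $V(Q)$ has a partition into non-empty sets $A,B$ with all edges between them [19]. Let $v\in V(Q)$ have a label outside $\Lambda$. Let $X$ be the set of vertices reachable from $v$ along monochromatic edges of $G'$. Then $X$ is closed. It contains no known vertex, so $X\subseteq V(Q)$.

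By Claim 14, no vertex of $G'-X$ is adjacent to all of $X$. Hence $X$ meets both $A$ and $B$. A second label outside $\Lambda$ would give a second such set $X'$, which also meets both $A$ and $B$. Every vertex of $X$ would then have a neighbour in $X'$, contrary to Claim 14.

So, separately for each component $Q$, we try every $t\in T$, apply Lemma 10 with the label set $\Lambda\cup\{t\}$, and keep the best result. The case of a single label is trivial.

In both cases the correct guess yields an optimal labelling of $G'$. We return the best labelling over all guesses. ∎

The next lemma goes in the opposite direction.

**Lemma 15.** *An instance $(M,b,k)$ of $3$-Potts with profits in unary can be transformed in polynomial time into an equivalent instance of Edge Multiway Cut with three terminals on a graph $G$ such that:*

1. *$\alpha(G)\le\alpha(M)+3$;*
2. *if $r\ge3$, $s\ge1$ and $M$ is $(P_r+sP_1)$-free, then $G$ is $(P_r+(s+3)P_1)$-free.*

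**Proof.** By shifting the profits of each vertex, and $k$ accordingly, we may assume that $b\le0$. Put $D=-\sum_{v,i}b(v,i)$.

For each $i\in[3]$, add $D$ new vertices, called *connectors*. For each $v\in V(M)$, exactly $-b(v,i)$ of them are adjacent to all of $V(M)$ except $v$. The others are adjacent to all of $V(M)$. Let $N$ be the number of edges in the resulting graph.

Extend the connectors for label $i$ to a clique $C_i$ by adding $N+2$ further vertices, one of which is the terminal $t_i$. There are no other edges. This defines $G$, and the first property is immediate.

Splitting a clique $C_i$ cuts more than $N$ edges, whereas a labelling that gives each $C_i$ the label $i$ cuts at most $N$. Each $v\in V(M)$ has $D+b(v,i)$ neighbours in $C_i$. Thus the minimum size of an edge multiway cut is $N-D|V(M)|$ minus the optimal value for $(M,b)$.

For the second property, suppose that $G$ has an induced $P_r+(s+3)P_1$. Suppose also that the path meets some $C_i$. As $r\ge3$, it is not contained in $C_i$, so it contains a connector of $C_i$. The non-neighbours of this connector are the other two cliques and at most one vertex of $M$. They cannot include $s+3\ge4$ independent vertices. So the path lies in $M$. At most three of the isolated vertices lie outside $M$, and hence $P_r+sP_1\subseteq_iM$. ∎

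**Theorem 1 (Restated).** *Edge Multiway Cut for $H$-free graphs is polynomial-time solvable if $H\subseteq_i P_4+3P_1$, or $H\subseteq_i P_3+4P_1$, or $H\subseteq_i P_2+sP_1$ for some $s$. Otherwise it is NP-complete, even with three terminals.*

**Proof.** For the polynomial cases we apply Lemma 13. Oracle calls with $j\le2$ are answered by a minimum cut computation.

- If $G$ is $(P_4+3P_1)$-free, take $s=3$. Then every call has $j\le2$.
- If $G$ is $(P_3+4P_1)$-free, then it is $(P_4+4P_1)$-free, and we take $s=4$. In a call with $j=3$, the graph $M$ is $(P_3+P_1)$-free, so Lemma 10 applies.
- If $G$ is $(P_2+sP_1)$-free, where we may assume $s\ge2$, then it is $(P_4+sP_1)$-free. Theorem 2 answers the remaining calls. The total time is $n^{\mathrm{poly}(s)}$.

Let $H$ be any other graph. Membership in NP is clear. If $H$ contains a cycle, an induced claw or an induced $2P_2$, we apply Lemma 11. Otherwise $H=P_r+sP_1$ with $r\le4$, so $H$ contains an induced $P_3+5P_1$ or an induced $P_4+4P_1$. By Lemmas 12 and 15, the problem with three terminals is NP-complete for graphs that contain neither. ∎

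## 5 The Proof of Theorem 4

**Theorem 4 (Restated).** *Edge Multiway Cut can be solved in time $n^{\mathrm{poly}(s)}$ on graphs with $\alpha\le s$. It is W[1]-hard with parameter $s$, even with three terminals.*

**Proof.** A graph with $\alpha\le s$ is $(P_2+sP_1)$-free, so the algorithm was given in the proof of Theorem 1.

For hardness we reduce from Multicoloured Biclique. The input is a bipartite graph with sides $A_1\cup\dots\cup A_k$ and $B_1\cup\dots\cup B_k$, where each class is a copy of $[p]$. The task is to select one vertex from each class so that the selected vertices induce $K_{k,k}$. This is W[1]-hard with parameter $k$: take two copies of each class of a Multicoloured Clique instance [7], and join vertices on opposite sides if they are copies of the same vertex, or of adjacent vertices from different classes.

Put $N=2p+2p^2$. For $i,j\in[k]$ we use variables $x_i,y_j,z_{ij}\in\{0,\dots,N\}$. Their *admissible* values are:

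- $2a$ with $a\in[p]$, for $x_i$;
- $2pc$ with $c\in[p]$, for $y_j$;
- $2a+2pc$ with $a\in A_i$ adjacent to $c\in B_j$, for $z_{ij}$.

Write $\Delta_{ij}=z_{ij}-x_i-y_j$. Let $\Phi$ be the number of variables with an admissible value, minus $\sum_{i,j}\Delta_{ij}(\Delta_{ij}-1)/2$. Each subtracted term is non-negative, and for even $\Delta_{ij}$ it vanishes only when $\Delta_{ij}=0$. Admissible values are even, and $2a+2pc$ determines $(a,c)$. Hence $\Phi\ge2k+k^2$ is attainable if and only if the required biclique exists.

We build a graph $M$ with one clique of size $N$ for each variable. We permit labels $\{1,3\}$ on the clique of $x_i$, labels $\{2,3\}$ on that of $y_j$, and labels $\{1,2\}$ on that of $z_{ij}$. The *counted* label is $3$ for $x_i$, and $2$ for $y_j$ and $z_{ij}$. Each variable stands for the number of vertices of its clique that have the counted label.

For all $i,j$, add all edges between the cliques of $x_i$, $y_j$ and $z_{ij}$. The number of monochromatic edges between these three cliques is
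$$x_i(N-y_j)+(N-x_i)(N-z_{ij})+y_jz_{ij}.$$
Its mixed terms are exactly those of $-\Delta_{ij}(\Delta_{ij}-1)/2$. Inside the clique of a variable $w$, there are $w^2-Nw+\binom N2$ monochromatic edges.

Consequently, $\Phi$ minus the number of monochromatic edges is a sum $\sum_w\psi_w(w)$ of functions of one variable, each with integer increments. Each $\psi_w$ is a $\{0,1\}$-valued function plus a quadratic with leading coefficient at most $-1$. Its second differences are thus at most $0$, so its increments are non-increasing.

Give the $r$-th vertex of the clique of $w$ profit $\psi_w(r)-\psi_w(r-1)$ for the counted label, and profit $0$ for the other permitted label. If exactly $r$ vertices of this clique have the counted label, its largest possible total profit is $\psi_w(r)-\psi_w(0)$. The optimal value for $M$ is therefore $\max\Phi-\sum_w\psi_w(0)$.

All profits are polynomially bounded and $\alpha(M)\le2k+k^2$. Lemma 15 now gives an equivalent instance with three terminals and independence number at most $k^2+2k+3$. ∎

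## 6 Conclusions

We classified Edge Multiway Cut, and $q$-Potts for every fixed $q\ge3$, on $H$-free graphs for every graph $H$. Unlike the classifications in [13], ours contain infinitely many dense polynomial-time solvable classes. The question raised in [13] on infinite sets of forbidden subgraphs concerns a different containment relation and is not addressed here.

As noted in Section 1.2, the classification for the node version must differ from Theorem 1.

**Open Problem 1.** Determine the complexity of Node Multiway Cut, with and without deletable terminals, on $H$-free graphs for every graph $H$.

We made no attempt to optimize the exponent in Theorem 4.

**Open Problem 2.** Can Edge Multiway Cut be solved in time $n^{O(\alpha(G))}$?
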